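\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

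\title[Annihilators of Bochner-Martinelli residue currents]
{Annihilators of Bochner-Martinelli residue currents, complete intersections, and the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R^f$ be the Bochner-Martinelli residue current of a tuple $f$ of holomorphic germs at $0\in\C^n$, with a zero set of any dimension. We determine when the annihilator of $R^f$ equals the ideal generated by $f$; this forces the ideal to be a complete intersection. We also compute the intersection of the annihilators over all generating tuples of a given length. For an isolated zero it is the core of the ideal. Finally, we answer a question of Jonsson and Wulcan in the negative: the annihilator can depend on the generators even for an isolated zero, and we characterize the ideals for which it does.
\end{abstract}

\maketitle

\section{Introduction}

Residue currents are used to express membership in an ideal of holomorphic functions as the vanishing of a current. An explicit current of this kind, defined for any system of generators, was constructed by Passare-Tsikh-Yger~\cite{PTY}. Let $\cO$ be the ring of holomorphic germs at $0\in\C^n$ and $\fm$ its maximal ideal. Throughout, $f=(f_1,\dots,f_m)$ is a tuple in $\fm$ that generates a nonzero ideal $\fa$ with zero set $Z$, and
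\[
p=\codim Z,\qquad \mu=\min(m,n).
\]
For a tuple $g=(g_1,\dots,g_k)$ put
$\Omega(g)=\sum_{\ell}(-1)^{\ell-1}g_\ell\bigwedge_{r\ne\ell}dg_r$.
For an increasing multi-index $I\subseteq\{1,\dots,m\}$ of length $k\le\mu$, write $f_I=(f_i)_{i\in I}$ and set
\begin{equation}\label{eq:def}
R^f_I=\epsilon_k\,\dbar|f|^{2\lambda}\wedge\frac{\overline{\Omega(f_I)}}{|f|^{2k}}\bigg|_{\lambda=0}.
\end{equation}
Here $\epsilon_k=(-1)^{k(k-1)/2}(k-1)!$, $|f|^2=\sum|f_j|^2$, and the value at $\lambda=0$ is obtained by analytic continuation. The $R^f_I$ are the entries of the \emph{Bochner-Martinelli residue current} $R^f$. Its \emph{annihilator} $\ann R^f$ consists of the $h\in\cO$ such that all $hR^f_I$ vanish near $0$. One has
\begin{equation}\label{eq:incl}
\overline{\fa^\mu}\subseteq\ann R^f\subseteq\fa,
\end{equation}
where the bar denotes integral closure. The first inclusion is from~\cite{PTY} and the second is due to Andersson~\cite{A}. Our first result concerns equality in \eqref{eq:incl}. We call $\fa$ a \emph{complete intersection ideal} if it can be generated by $p$ functions.

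\begin{thmA}
Let $f$ be as above, with no assumption on $Z$.
\begin{enumerate}
\item[(i)] We have $\ann R^f=\fa$ if and only if, after reordering, $f_1,\dots,f_p$ generate $\fa$ and every $f_j$ is congruent modulo $\sqrt{\fa}\cdot\fa$ to a $\C$-linear combination of $f_1,\dots,f_p$. In particular, if $f$ is a minimal system of generators, then $\ann R^f=\fa$ if and only if $\fa$ is a complete intersection ideal.
\item[(ii)] The left inclusion in \eqref{eq:incl} is strict unless $\fa$ is principal.
\end{enumerate}
\end{thmA}

For principal ideals we compute $\ann R^f$ in Example~\ref{ex:principal}, so both equalities are decided for every $f$. The implication from $\ann R^f=\fa$ to $\fa$ being a complete intersection ideal remains true for Andersson's currents~\cite{A}, which are defined by an arbitrary Hermitian metric; see Theorem~\ref{thm:ci}.

For $Z=\{0\}$, Theorem~A is the main theorem of Jonsson-Wulcan~\cite{JW}. In that case $\sqrt\fa=\fm$, and the congruence condition in (i) is automatic. Their theorem generalized the monomial case~\cite{W}, and it was partly extended to weighted currents, again for $Z=\{0\}$, in~\cite{W2}. The equality $\ann R^f=\fa$ for $m=p$ goes back to~\cite{PTY}. When $\dim Z>0$ the congruence condition cannot be omitted: $(z_1,z_1z_2)$ generates $(z_1)$, but its current has annihilator $(z_1^2)$.

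Next we find the best possible replacement for the left-hand side of \eqref{eq:incl}. Let $\pi_0\colon Y\to(\C^n,0)$ be the blowup of $\fa$, \emph{not} normalized, and let $\omega_Y$ be its dualizing sheaf. With $dz=dz_1\wedge\dots\wedge dz_n$, define ideals $\fc_k(\fa)\subseteq\cO$ by
\[
\fc_k(\fa)\,dz=\big(\pi_{0*}(\fa^k\omega_Y)\big)_0;
\]
see Section~\ref{sec:dual} for details. The \emph{core} of $\fa$ is the intersection of all its reductions, that is, of all ideals $\fb\subseteq\fa$ with $\overline\fb=\overline\fa$.

\begin{thmB}
Suppose that $\fa$ can be generated by $m$ elements. Then
\[
\bigcap_f\ann R^f=\fc_{\min(m,n)}(\fa),
\]
where $f$ runs over all $m$-tuples that generate $\fa$. If $\fa$ is $\fm$-primary, this ideal is the core of $\fa$.
\end{thmB}

Question~D in~\cite{JW}, repeated in~\cite{W2}, asks whether $\ann R^f$ depends only on $\fa$ when $Z=\{0\}$. Dependence on the generators was known for $\dim Z>0$~\cite[Example~3]{A} and for weighted currents~\cite{W2}. Let $\Jac(\fa)$ be the ideal generated by the Jacobian determinants $\Jac(g)$ of all $n$-tuples $g$ in $\fa$.

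\begin{thmC}
Suppose that $\fa$ is $\fm$-primary, and let $\fc=\core(\fa)$.
\begin{enumerate}
\item[(i)] If $\fc:\fm=\fc+\Jac(\fa)$, then $\ann R^f=\fc$ for every generating tuple $f$.
\item[(ii)] Otherwise, for every generating tuple $f$ we have $\ann R^f\ne\fc$, and there are uncountably many distinct ideals among the $\ann R^{Af}$, $A\in\GL_m(\C)$.
\end{enumerate}
Both alternatives occur in every dimension $n\ge2$.
\end{thmC}

Thus the answer to Question~D is negative. It is negative already for the integrally closed ideal $(z_1^2,z_1z_2^2,z_2^3)$ in two variables. On the other hand, the dimension of the socle of $\cO/\ann R^f$ never depends on the generators; see Proposition~\ref{prop:socle}.

The proof of Theorem~A(i) has three steps. The first is the method of~\cite{JW}, carried out at the generic point of the image of an exceptional divisor. It combines the positivity of $R^f\wedge df$, compare~\cite{A2}, with a theorem of Hickel~\cite{Hi} on Jacobians, and shows that $\fa$ is generically a complete intersection. The second step uses the entries of $R^f$ of the next degree to bound the fiber of the blowup over the origin. The third passes from the generic points of $Z$ to the origin by means of Hartshorne's connectedness theorem. For Theorem~B we differentiate $R^f$ with respect to the metric. The link between the core and dualizing sheaves of blowups is not new: it comes from Hyry-Smith~\cite{HS} and Polini-Ulrich~\cite{PU}.

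Sections~\ref{sec:currents} and~\ref{sec:dual} contain the background on residue currents and on the ideals $\fc_k(\fa)$. Theorem~B is proved in Section~\ref{sec:B}, Theorem~A in Section~\ref{sec:A}, and Theorem~C in Section~\ref{sec:C}. Examples are collected in Section~\ref{sec:ex}.

\section{Residue currents}\label{sec:currents}

Following~\cite{A}, we allow a general metric. Let $U$ be a small neighborhood of $0$, and let $V\to U$ be a vector bundle with a holomorphic frame $e_1,\dots,e_m$ and a smooth Hermitian metric. Regard $f$ as the section $\sum f_ie_i^*$ of $V^*$, and write $|\zeta|^2=\sum G_{ij}(z)\zeta_i\bar\zeta_j$ for the dual metric. Outside $Z$ put
\[
\gamma=\sum_i\gamma_ie_i,\qquad \gamma_i=\sum_jG_{ij}\bar f_j/|f|^2 .
\]
This is the unique section that is orthogonal to $\ker f$ and satisfies $f(\gamma)=1$. For a $k$-tuple $v$ of smooth functions let
$\Theta(v)=\sum_\ell(-1)^{\ell-1}v_\ell\bigwedge_{r\ne\ell}\dbar v_r$.
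Both $\Omega$ and $\Theta$ are alternating and $\C$-multilinear, and for a function $u$ we have
\begin{equation}\label{eq:homog}
\Omega(ug)=u^k\Omega(g),\qquad\Theta(uv)=u^k\Theta(v).
\end{equation}
Let $R$ be the current with entries
\[
R_I=\epsilon_k\,\dbar|f|^{2\lambda}\wedge\Theta(\gamma_I)\big|_{\lambda=0},\qquad |I|=k\le\mu .
\]
Up to sign, these are the coefficients of Andersson's $\Lambda V$-valued current. Hence $\ann R$ does not depend on the holomorphic frame, and $\ann R\subseteq\fa$ by~\cite{A}. For the trivial metric, \eqref{eq:homog} shows that $R=R^f$.

\subsection{Passing to a log-resolution}
The blowup $Y\subseteq U\times\PP^{m-1}$ is the closure of the graph of $[f_1:\dots:f_m]$. Choose a desingularization $\rho\colon X\to Y$ such that $\pi=\pi_0\circ\rho$ is a log-resolution of $\fa$. Pullbacks to $X$ are suppressed from the notation.

We compute in the charts $\zeta_j=1$, where $\zeta$ denotes homogeneous coordinates on $\PP^{m-1}$. On $Y$ we then have $f=\sigma\zeta$, with $\sigma=f_j$. Let $D$ be the divisor of $\sigma$ on $X$, and let $D_Y=\pi_0^{-1}(Z)$ be its zero set in $Y$. Moreover $\gamma=\eta/\sigma$, where the functions
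\[
\eta_i=\sum_lG_{il}(z)\bar\zeta_l/|\zeta|^2
\]
are smooth in the whole chart of $U\times\PP^{m-1}$. Write $[1/\sigma^k]$ for the principal value current on $X$. If $u$ is smooth and positive, the value of $\dbar(u|\sigma|^2)^\lambda/\sigma^k$ at $\lambda=0$ is $\dbar[1/\sigma^k]$; see~\cite[Lemma~2.1]{A}. So \eqref{eq:homog} gives the standard formula
\begin{equation}\label{eq:push}
R_I=\epsilon_k\,\pi_*\big(\dbar[1/\sigma^k]\wedge\Theta(\eta_I)\big).
\end{equation}
The current in parentheses is independent of the chart. For the trivial metric, $\Theta(\eta_I)=\overline{\Omega(\zeta_I)}/|\zeta|^{2k}$.

We say that a form \emph{vanishes on $D$} if its pullback to every component of $D$ is zero. The current $[D]$ is taken with multiplicities.

\begin{lma}\label{lma:rules}
{\rm(a)} If $\alpha$ is a holomorphic form that vanishes on $D$, then $\bar\alpha\wedge\dbar[1/\sigma^k]=0$.

{\rm(b)} If $g_1,\dots,g_k\in\fa$ and $g=\sigma g'$, then
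\[
\dbar[1/\sigma^k]\wedge dg_1\wedge\dots\wedge dg_k=2\pi i\,[D]\wedge\Omega(g').
\]
\end{lma}

\begin{proof}
Choose local coordinates $t$ in which $\sigma$ is a monomial. Each term of $\dbar[1/\sigma^k]$ contains a factor $\dbar[1/t_i^a]$, and is killed by $\bar t_i$ and $d\bar t_i$. Since $\alpha=t_i\alpha'+dt_i\wedge\alpha''$, (a) follows. For (b), note that
\[
dg_1\wedge\dots\wedge dg_k=\tfrac1k\,d\Omega(g)
=\sigma^{k-1}d\sigma\wedge\Omega(g')+\sigma^kdg'_1\wedge\dots\wedge dg'_k .
\]
Now use $\sigma^{k-1}\dbar[1/\sigma^k]=\dbar[1/\sigma]$, $\sigma\dbar[1/\sigma]=0$, and the Poincar\'e-Lelong formula.
\end{proof}

\section{The dualizing sheaf of the blowup}\label{sec:dual}

On a reduced complex space $Y$ of pure dimension $n$, the dualizing sheaf $\omega_Y$ is the sheaf of meromorphic $n$-forms whose principal value currents are $\dbar$-closed~\cite{B,HP}. The principal value is the pushforward of the one on a desingularization. We use two standard properties of $\omega_Y$.
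\begin{enumerate}
\item[(D1)] If $Y$ is a reduced complete intersection in an open subset of $\C^N$, then $\omega_Y$ is generated by the Poincar\'e residue form.
\item[(D2)] If $\nu\colon Y\to Y'$ is finite and bimeromorphic, then $\nu_*\omega_Y$ consists of the meromorphic forms $\theta$ with $\theta\cdot\nu_*\cO_Y\subseteq\omega_{Y'}$.
\end{enumerate}

\begin{df}
The ideal $\fc_k(\fa)$ consists of the $h\in\cO$ such that, in each chart, $h\,dz/\sigma^k$ is a section of $\omega_Y$ near $\pi_0^{-1}(0)$.
\end{df}

It depends only on $\fa$, and $\fc_{k+1}(\fa)\subseteq\fc_k(\fa)$. The multiplier ideal $\mathcal J(\fa^k)$ consists of the $h$ for which $h\,dz/\sigma^k$ is holomorphic on $X$. Therefore
\begin{equation}\label{eq:chain}
\overline{\fa^k}\subseteq\mathcal J(\fa^k)\subseteq\fc_k(\fa).
\end{equation}
The currents
\[
T_k(h)=\rho_*\big(\dbar[1/\sigma^k]\wedge h\,dz\big)
\]
glue to an $\cO(k)$-valued current on $U\times\PP^{m-1}$, which acts on forms of bidegree $(0,n-1)$. By definition, $h\in\fc_k(\fa)$ if and only if $T_k(h)=0$ near $\{0\}\times\PP^{m-1}$. If $\mathrm{pr}$ denotes the projection onto $U$, then \eqref{eq:push} yields
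\begin{equation}\label{eq:T}
h\,dz\wedge R_I=\pm\epsilon_k\,\mathrm{pr}_*\big(T_k(h)\wedge\Theta(\eta_I)\big),\qquad|I|=k .
\end{equation}
This proves the following.

\begin{prop}\label{prop:lower}
For any metric, $\fc_k(\fa)$ annihilates all $R_I$ with $|I|\le k$. In particular, $\fc_\mu(\fa)\subseteq\ann R\subseteq\fa$.
\end{prop}

\begin{lma}\label{lma:ci}
If $\fa$ is generated by a regular sequence $g_1,\dots,g_p$, then $\omega_Y$ is locally generated by $dz/\sigma^{p-1}$, and $\fc_p(\fa)=\fa$.
\end{lma}

\begin{proof}
Construct $Y$ from $g$. In the chart $\zeta_1=1$ it is the complete intersection $g_1\zeta_i-g_i=0$, $2\le i\le p$, whose Poincar\'e residue form is $\pm dz/g_1^{p-1}$. By (D1) this form generates $\omega_Y$, so $\fa\subseteq\fc_p(\fa)$. The opposite inclusion is Proposition~\ref{prop:lower} for the tuple $g$.
\end{proof}

The next result is a geometric form of the following theorem of Huneke-Trung~\cite{HT} and Polini-Ulrich~\cite{PU}: if $\fa\subset\cO$ is $\fm$-primary and $\fb$ is a minimal reduction of $\fa$, then
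\begin{equation}\label{eq:core}
\core(\fa)=\fb^{r+1}:\fa^r\quad\text{for all large }r .
\end{equation}

\begin{prop}\label{prop:core}
If $\fa$ is $\fm$-primary, then $\fc_n(\fa)=\core(\fa)$.
\end{prop}

\begin{proof}
A minimal reduction $\fb$ is generated by a regular sequence $g_1,\dots,g_n$. Let $Y'$ be its blowup. The natural map $\nu\colon Y\to Y'$ is finite and bimeromorphic, and $\fa\cO_Y=\fb\cO_Y$. By (D2) and Lemma~\ref{lma:ci},
\begin{equation}\label{eq:conductor}
h\in\fc_n(\fa)\iff h\cdot\nu_*\cO_Y\subseteq\fb\cO_{Y'} .
\end{equation}
In particular $\fc_n(\fa)\subseteq\fc_n(\fb)=\fb$. Since every reduction contains a minimal one, $\fc_n(\fa)\subseteq\core(\fa)$.

Conversely, consider the chart where $g_i$ generates $\fb\cO_{Y'}$. There the finite $\cO_{Y'}$-module $\nu_*\cO_Y$ is generated by monomials in the $f_j/g_i$, hence by $\fa^r/g_i^r$ for large $r$. If $h\in\core(\fa)$, then $h\fa^r\subseteq\fb^{r+1}$ by \eqref{eq:core}, and \eqref{eq:conductor} gives $h\in\fc_n(\fa)$.
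\end{proof}

\section{Proof of Theorem B}\label{sec:B}

A single current $R^f$ tests $T_k(h)$ against only a few forms. By changing the generators we will obtain all test forms. Recall that a set is \emph{meagre} if it is a countable union of nowhere dense sets.

\begin{lma}\label{lma:dense}
Let $h\in\cO$, $B\in\GL_m(\cO)$, and $k\le\mu$. Suppose that $h\in\ann R^{ABf}$ for all $A$ in a nonmeagre subset of $\GL_m(\C)$. Then, near $\{0\}\times\PP^{m-1}$,
\[
T_k(h)\wedge\overline{\Omega((B\zeta)_I)}\wedge d\bar z_J=0
\qquad\text{for all }|I|=k,\ |J|=n-k .
\]
\end{lma}

\begin{proof}
The automorphism $(z,\zeta)\mapsto(z,B(z)\zeta)$ identifies the blowups and the currents $T_k(h)$ constructed from $f$ and from $Bf$. We may therefore assume that $B$ is the identity. Write $T=T_k(h)$.

Since $0$ has a countable neighborhood basis, there is one neighborhood $U'$ on which $hR^{Af}=0$ for all $A$ in a nonmeagre set $S$. For a test function $\varphi$ on $U'$ and a positive definite Hermitian form $H$ on $\C^m$, put
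\[
\Phi_{\varphi,I,J}(H)=\Big\langle T,\ \varphi\,\frac{\overline{\Omega(\zeta_I)}\wedge d\bar z_J}{H(\zeta)^k}\Big\rangle .
\]
This is a smooth function of $H$. We have $Af=\sigma A\zeta$, and the forms $\Omega((A\zeta)_I)$ span the same vector space as the forms $\Omega(\zeta_I)$. By \eqref{eq:T}, all the $\Phi_{\varphi,I,J}$ therefore vanish at $H_A(\zeta)=|A\zeta|^2$ when $A\in S$. The closure of $S$ has interior points and the map $A\mapsto H_A$ is open. Hence they all vanish on a common neighborhood of some $H_0$.

Differentiating at $H_0$ in the directions of Hermitian forms $H_1,\dots,H_d$ multiplies the test form by a nonzero constant times $H_1\cdots H_d/H_0^d$. Consequently
\[
\Big\langle T,\ \varphi(z)\chi(\zeta)\,\frac{\overline{\Omega(\zeta_I)}\wedge d\bar z_J}{H_0(\zeta)^k}\Big\rangle=0
\]
for every polynomial $\chi$ in the functions $\zeta_i\bar\zeta_j/H_0(\zeta)$. These functions embed $\PP^{m-1}$ as a compact submanifold of the real vector space of Hermitian matrices, so such $\chi$ are dense in $C^\infty(\PP^{m-1})$. The products $\varphi\chi$ thus span a dense subspace of the test functions on $U'\times\PP^{m-1}$, and the lemma follows.
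\end{proof}

\begin{proof}[Proof of Theorem B]
In view of Propositions~\ref{prop:lower} and~\ref{prop:core}, it remains to show that $h\in\fc_\mu(\fa)$ if $h$ annihilates the currents of all generating $m$-tuples. Fix one such tuple $f$, and let $T=T_\mu(h)$. By symmetry it is enough to work in the chart $\zeta_1=1$.

Given linear forms $\ell_2,\dots,\ell_m$ in $z$, define $B$ by $(B\zeta)_1=\zeta_1$ and $(B\zeta)_i=\zeta_i+\ell_i(z)\zeta_1$ for $i\ge2$. Apply Lemma~\ref{lma:dense} with $I=\{1\}\cup I'$. It shows that, over a neighborhood of $0$, $T$ is killed by the conjugates of the forms
\begin{equation}\label{eq:span}
\bigwedge_{i\in I'}(d\zeta_i+d\ell_i)\wedge dz_J,\qquad |I'|=\mu-1,\quad|J|=n-\mu .
\end{equation}

We claim that these span all $(n-1,0)$-forms with constant coefficients. Consider $d\zeta_K\wedge dz_L$ with $K\subseteq\{2,\dots,m\}$ and $|K|+|L|=n-1$. Then $|K|\le\mu-1\le m-1$, so we can choose $I'\supseteq K$. Split $L$ into a set $J$ with $n-\mu$ elements and a family $(l_i)_{i\in I'\setminus K}$. Take $\ell_i=tz_{l_i}$ for $i\in I'\setminus K$, and $\ell_i=0$ otherwise. Then \eqref{eq:span} is a polynomial in $t$ with leading coefficient $\pm d\zeta_K\wedge dz_L$. This proves the claim.

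Finitely many matrices $B$ suffice, so $T=0$ over a neighborhood of $0$. Hence $h\in\fc_\mu(\fa)$.
\end{proof}

For an isolated zero, constant matrices are enough.

\begin{cor}\label{cor:meagre}
If $\fa$ is $\fm$-primary and $h\notin\core(\fa)$, then the set of $A\in\GL_m(\C)$ with $h\in\ann R^{Af}$ is meagre.
\end{cor}

\begin{proof}
Suppose not. Lemma~\ref{lma:dense} then gives $T_n(h)\wedge d\bar\zeta_K=0$ in each chart, for all $|K|=n-1$. Since $\pi(D)=\{0\}$, Lemma~\ref{lma:rules}(a) gives $T_n(h)\wedge d\bar z_j=0$ for all $j$. Hence $T_n(h)=0$, and $h\in\fc_n(\fa)=\core(\fa)$.
\end{proof}

\section{Annihilators and complete intersections}\label{sec:A}

The main part of Theorem~A is contained in the following result.

\begin{thm}\label{thm:ci}
Let $R$ be the current of $f$ with respect to any Hermitian metric. If $\ann R=\fa$, then $\fa$ is a complete intersection ideal.
\end{thm}

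The algebraic input is Theorem~1.1 in~\cite{Hi}, parts of which are due to Scheja-Storch and Vasconcelos. Let $\Bbbk$ be a field of characteristic zero, and let $g_1,\dots,g_q$ be nonunits of $S=\Bbbk[[t_1,\dots,t_q]]$. The theorem says that $\Jac(g)\in(g)$ if $\dim S/(g)>0$, and that otherwise $\Jac(g)$ generates the socle of $S/(g)$. Every nonzero ideal of an Artinian local ring meets the socle, so we get the following; compare~\cite[Section~5]{JW}.

\begin{lma}\label{lma:hickel}
If an ideal $\fb\subset S$ contains $g_1,\dots,g_q$ but not $\Jac(g)$, then $\fb=(g)$, and $\fb$ is primary to the maximal ideal.
\end{lma}

\subsection{The exceptional components}
In this subsection we assume that $\ann R=\fa$. Choose $U$ so that $f_jR_I=0$ on $U$ for all $j$ and $I$, and so that $Z$ has finitely many irreducible components in $U$, all containing $0$. Fix an irreducible component $E$ of $D_Y$. It has dimension $n-1$. Put
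\[
W=\pi_0(E),\qquad q=\codim W .
\]
The generic fiber of $E\to W$ has dimension $q-1$, so $q\le\mu$.

Let $\vartheta_z$ be the Fubini-Study form on $\{z\}\times\PP^{m-1}$ defined by the metric at $z$. We will use that
\begin{equation}\label{eq:FS}
\Gamma:=\sum_{|I|=q}\Theta(\eta_I)\wedge\Omega(\zeta_I)
\quad\text{restricts to}\quad C_q\,\vartheta_z^{q-1}\quad\text{on }\{z\}\times\PP^{m-1},
\end{equation}
with a constant $C_q\ne0$. Indeed, $\Gamma$ is independent of the chart and unchanged by a constant change of frame. It is therefore enough to check \eqref{eq:FS} at $\zeta=(1,0,\dots,0)$, in a frame that is orthonormal at $z$. There the restriction is $\sum_{|K|=q-1}d\bar\zeta_K\wedge d\zeta_K$.

\begin{lma}\label{lma:generic}
The set $W$ is an irreducible component of $Z$. There is a dense Zariski open subset $W^0\subseteq W_{\rm reg}$ near each point of which $Z=W$ and $\fa$ is generated by $q$ functions.
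\end{lma}

\begin{proof}
The set where $\fa$ needs more than $q$ generators is analytic. So it suffices to find one point of $W$ near which $Z=W$ and $\fa$ is generated by $q$ functions.

Take $x\in W_{\rm reg}$ and coordinates $(z',z'')\in\C^q\times\C^{n-q}$ at $x$ with $W=\{z'=0\}$. Let $\beta=\bigwedge_{j>q}i\,dz_j\wedge d\bar z_j$, and consider
\[
M=\sum_{|I|=q}R_I\wedge\bigwedge_{i\in I}df_i\wedge\beta
=\sum_{|I|=q}\Delta_I\,R_I\wedge dz'\wedge\beta,
\]
where $\Delta_I=\det(\partial f_I/\partial z')$. By \eqref{eq:push} and Lemma~\ref{lma:rules}(b), $M$ is a nonzero constant times the complex measure $\pi_*([D]\wedge\Gamma\wedge\beta)$.

Only the components $F$ of $D$ with $\pi(F)\subseteq W$ contribute to the restriction of this measure to $W$. On such an $F$ we have $dz'=0$, while $\beta$ contains all the $dz''_j$ and $d\bar z''_j$. We may therefore replace $\Gamma$ by its restriction to the fibers. By \eqref{eq:FS}, the restriction of $M$ to $W$ is a nonzero constant times the sum of positive measures
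\[
\sum_{\pi(F)\subseteq W}a_F\,\pi_*\big([F]\wedge\vartheta_z^{q-1}\wedge\beta\big),
\]
where $a_F>0$ is the multiplicity of $F$ in $D$. One of these $F$ is mapped onto $E$ by $\rho$. At a generic point of $E$, the map $E\to W$ is a submersion with fibers of dimension $q-1$, so $\vartheta_z^{q-1}\wedge\beta$ is a volume form on $E$ there. Hence $M$ gives nonzero mass to every nonempty open subset of $W$ near $x$.

Let $\fp=(z')\subset\cO_x$, and let $\cO_\fp$ be the localization of $\cO_x$ at $\fp$. If all $\Delta_I$ were in $\fa\cO_\fp$, there would be $u\in\cO_x\setminus\fp$ with $u\Delta_I\in\fa\cO_x$ for all $I$. Then $uM=0$ near $x$, which is impossible. So $\Delta_I\notin\fa\cO_\fp$ for some $I$.

Taylor expansion in $z'$ identifies the completion of $\cO_\fp$ with $\Bbbk[[z']]$, where $\Bbbk$ is the fraction field of $\C\{z''\}$. By Lemma~\ref{lma:hickel} and faithful flatness, $\fa\cO_\fp$ is generated by $f_I$ and contains a power of $\fp$. Clearing denominators, we find that $\fa=(f_I)$ and $Z=W$ near a generic point of $W$ close to $x$.
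\end{proof}

For $z\in W^0$, let $N_z$ be the kernel of the surjection $V_z\to\fa_z/\fm_z\fa_z$, $e_j\mapsto f_j$. Let $P(z)$ be the orthogonal projection of $V_z$ onto $N_z$.

Near a point of $W^0$ we can choose a holomorphic frame in which
\begin{equation}\label{eq:frame}
f=(g_1,\dots,g_q,0,\dots,0),
\end{equation}
where $g$ is a regular sequence. Then $N$ is spanned by $e_{q+1},\dots,e_m$, and $D_Y=W\times\PP^{q-1}$, where $\PP^{q-1}=\{\zeta_{q+1}=\dots=\zeta_m=0\}$. It follows that $N$ is a holomorphic bundle on $W^0$, that $E$ is the only component of $D_Y$ with image $W$, and that
\begin{equation}\label{eq:fiber}
\pi_0^{-1}(z)=E\cap\pi_0^{-1}(z)=\{(z,[\zeta]):\zeta\circ P(z)=0\},\qquad z\in W^0 .
\end{equation}

\begin{lma}\label{lma:holo}
The projection $P$ is holomorphic on $W^0$.
\end{lma}

\begin{proof}
There is nothing to prove if $q=m$ or $q=n$, so assume that $q<\mu$. Use the frame \eqref{eq:frame}. The orthogonal complement of the span of $e_{q+1},\dots,e_m$ is given by equations
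\[
\xi_j=\sum_{i\le q}b_{ji}\xi_i,\qquad j>q,
\]
where the $b_{ji}$ are smooth on a neighborhood in $\C^n$. We must show that their restrictions to $W$ are holomorphic.

Since $\gamma$ is orthogonal to $\ker f$, we have $\eta_j=\sum_{i\le q}b_{ji}\eta_i$ on $X$. Let $I=\{1,\dots,q\}$, and put $\tau=\dbar\eta_1\wedge\dots\wedge\dbar\eta_q$. Then $\Theta(\eta_I)\wedge\dbar\eta_i=(-1)^{q-1}\eta_i\tau$ for $i\le q$. Hence, for $j>q$,
\[
\Theta(\eta_{I\cup\{j\}})=\Theta(\eta_I)\wedge\dbar\eta_j+(-1)^q\eta_j\tau
=\Theta(\eta_I)\wedge\sum_{i\le q}\eta_i\,\dbar b_{ji}.
\]
By assumption $g_lR_{I\cup\{j\}}\wedge dg_1\wedge\dots\wedge dg_q=0$ for $l\le q$. Since $g_l=\sigma\zeta_l$, formula \eqref{eq:push} and Lemma~\ref{lma:rules}(b) turn this into
\begin{equation}\label{eq:second}
\pi_*\Big([D]\wedge\Theta(\eta_I)\wedge\Omega(\zeta_I)\wedge\sum_{i\le q}\zeta_l\eta_i\,\dbar b_{ji}\Big)=0 .
\end{equation}

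Now $\rho_*[D]$ is a positive multiple of $[W\times\PP^{q-1}]$, so we can compute \eqref{eq:second} by integrating along the fibers $\PP^{q-1}$. On a fiber, $\Theta(\eta_I)\wedge\Omega(\zeta_I)=C_q\vartheta_z^{q-1}$ by \eqref{eq:FS}, because the other terms of $\Gamma$ vanish there. The matrix $(\zeta_l\eta_i)_{l,i\le q}$ is the orthogonal projection of $\C^q$ onto the line $[\zeta]$, for the metric $(G_{il}(z))_{i,l\le q}$. Its mean over $\PP^{q-1}$ commutes with the unitary group of this metric and has trace $1$, so it is $1/q$ times the identity. Thus \eqref{eq:second} says that $[W]\wedge\dbar b_{jl}=0$.
\end{proof}

\begin{lma}\label{lma:fiber}
We have $\dim\big(E\cap\pi_0^{-1}(0)\big)\le q-1$.
\end{lma}

\begin{proof}
Being an orthogonal projection, $P$ is locally bounded on $W$. By Lemma~\ref{lma:holo} it extends holomorphically to the normalization of $W$. It therefore has only finitely many limit values $P_1,\dots,P_s$ at $0$, and each is a projection of rank $m-q$. The part of $E$ over $W^0$ is dense in $E$. By \eqref{eq:fiber}, $E\cap\pi_0^{-1}(0)$ is contained in the union of the linear spaces $\{\zeta\circ P_r=0\}$, which have dimension $q-1$.
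\end{proof}

\subsection{Proofs of Theorem~\ref{thm:ci} and Theorem A}
We use Hartshorne's connectedness theorem~\cite{Ha} in the following form. If the irreducible components of a complete intersection germ of codimension $p$ in $\C^n$ are divided into two nonempty classes, then the two unions meet in codimension $p+1$. The end of the next proof is in the spirit of Cowsik-Nori~\cite{CN}.

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Write $Z=Z_p\cup Z_+$, where $Z_p$ is the union of the components of codimension $p$, and $Z_+$ is the union of the others. Then
\begin{equation}\label{eq:codim}
\codim(Z_p\cap Z_+)\ge p+2,
\end{equation}
where the intersection may be empty. By Lemma~\ref{lma:generic}, every component of $D_Y$ is mapped onto a component of $Z$.

Let $A$ be a generic constant $p\times m$ matrix, and put
\[
g=Af,\qquad\Lambda=\{A\zeta=0\}\subset\PP^{m-1}.
\]
Then $g$ is a regular sequence. By Lemma~\ref{lma:fiber}, $\Lambda$ misses the fiber over $0$ of each component $E$ that is mapped onto a component of $Z_p$. So $U'\times\Lambda$ misses these $E$ for a small neighborhood $U'$ of $0$. This has two consequences.

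First, let $W$ be a component of $Z_p$ and $z\in W^0\cap U'$. By \eqref{eq:fiber}, no nonzero linear functional on $\fa_z/\fm_z\fa_z$ kills all the $g_i$. Hence $g$ generates $\fa_z$.

Second, write the germ $\{g=0\}$ as $Z_p\cup Z'$, where $Z'$ is the union of the components not contained in $Z$. A point $z\in Z'\cap Z$ close to $0$ is a limit of points of $\{g=0\}\setminus Z$. Their lifts to $Y$ lie in $U'\times\Lambda$, and they accumulate at a point of $D_Y$ over $z$. That point must lie on a component mapped into $Z_+$. Hence $Z'\cap Z_p\subseteq Z_+\cap Z_p$. By \eqref{eq:codim} and Hartshorne's theorem, $Z'$ is empty.

Thus $\{g=0\}=Z_p$, and the submodule $\fa/(g)$ of $\cO/(g)$ is supported on a nowhere dense subset of $\{g=0\}$. Since $(g)$ has no embedded primes, $\fa=(g)$.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Assume that $\ann R^f=\fa$. By Theorem~\ref{thm:ci} and Nakayama's Lemma we may assume that $\fa=(f_1,\dots,f_p)$. Write $f_j=\sum_{i\le p}\varphi_{ji}f_i$ for $j>p$. Let $W$ be a component of $Z$. For $z\in W^0$, the vectors $e_j-\sum_i\varphi_{ji}(z)e_i$, $j>p$, form a basis of $N_z$. The metric is now trivial, so $P$ is a Hermitian matrix. It is holomorphic by Lemma~\ref{lma:holo}, hence constant on the connected set $W^0$. So $N_z$ is constant, and the $\varphi_{ji}$ are constant on $W$. Every $W$ contains $0$, and therefore $\varphi_{ji}-\varphi_{ji}(0)\in\sqrt\fa$. This is the required congruence.

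Conversely, assume that $\fa=(f_1,\dots,f_p)$ and that $f_j-\sum_{i\le p}a_{ji}f_i\in\sqrt\fa\cdot\fa$, with $a_{ji}\in\C$. Dividing by $\sigma$, we see that $\zeta_j=\sum_{i\le p}a_{ji}\zeta_i$ on $D$. If $|I|>p$, then $\Omega(\zeta_I)$ vanishes on $D$, and $R^f_I=0$ by Lemma~\ref{lma:rules}(a). The remaining entries are annihilated by $\fc_p(\fa)=\fa$, by Proposition~\ref{prop:lower} and Lemma~\ref{lma:ci}.
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
Suppose that $\fa$ is not principal. Write $\fa=g\fb$, where $g$ is the greatest common divisor of the $f_j$. Then $\fb$ is a proper ideal whose zero set has codimension at least $2$. Choose $h\in\overline{\fb^\mu}$ of minimal order at $0$. Some derivative $h_j=\partial h/\partial z_j$ has smaller order. Thus $h_j\notin\overline{\fb^\mu}$, and so $g^\mu h_j\notin\overline{\fa^\mu}$.

On $X$, the ideal $\fb$ is generated by $\tau=\sigma/g$, and $h=\tau^\mu h'$ with $h'$ holomorphic. With $\alpha=\bigwedge_{l\ne j}dz_l$ we get
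\[
\frac{g^\mu h_j\,dz}{\sigma^\mu}=\pm\frac{dh\wedge\alpha}{\tau^\mu}
=\pm\Big(dh'+\mu h'\frac{d\tau}{\tau}\Big)\wedge\alpha .
\]
Each component of $\{\tau=0\}$ has an image of dimension at most $n-2$ in $U$, so $\alpha$ pulls back to zero on it. Hence the form above is holomorphic on $X$. By \eqref{eq:chain} and Proposition~\ref{prop:lower}, $g^\mu h_j\in\ann R^f$.
\end{proof}

\section{Dependence on the generators}\label{sec:C}

In this section $\fa$ is $\fm$-primary, the metric is trivial, and $\fc=\core(\fa)=\fc_n(\fa)$. By Lemma~\ref{lma:rules}(a), $R^f$ is killed by all $\bar z_j$ and $d\bar z_j$. In particular $R^f_I=0$ for $|I|<n$. That the socle of $\cO/\ann R^f$ is generated by Jacobians was observed in~\cite[Section~5]{JW}. We also need the relations among these generators.

\begin{prop}\label{prop:socle}
The natural map $(\fc+\Jac(\fa))/\fc\to\cO/\ann R^f$ is an isomorphism onto the socle. Moreover $\fm\cdot\Jac(\fa)\subseteq\fc$.
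\end{prop}

\begin{proof}
For a vector $a=(a_I)_{|I|=n}$ of complex numbers, put
\[
j_a=\sum a_I\Jac(f_I),\qquad
\Omega_a=\sum a_I\Omega(\zeta_I),\qquad
R_a=\sum\bar a_IR^f_I .
\]
Let $\mathcal N$ be the space of $a$ for which $\Omega_a$ vanishes on $D$. By Lemma~\ref{lma:rules}(a), $R_a=0$ for $a\in\mathcal N$.

Let $g=\varphi f$ be an $n$-tuple in $\fa$, where $\varphi$ is a holomorphic matrix. Lemma~\ref{lma:rules}(b) gives
\[
T_n(\Jac(g))=2\pi i\,\rho_*\big([D]\wedge\Omega(\varphi\zeta)\big).
\]
Since $\pi(D)=\{0\}$, this current is killed by $\fm$, so $\fm\cdot\Jac(\fa)\subseteq\fc$. For the same reason we may replace $\varphi$ by $\varphi(0)$ on the right. Hence $\Jac(g)-j_a\in\fc$, where $a$ is the vector of maximal minors of $\varphi(0)$. Thus every class in $(\fc+\Jac(\fa))/\fc$ is represented by some $j_a$, and its image lies in the socle. The same formula shows that $j_a\in\fc$ if $a\in\mathcal N$.

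By \eqref{eq:push} and Lemma~\ref{lma:rules}(b),
\begin{equation}\label{eq:pair}
\langle R_b,\,j_a\,dz\rangle=C\int_D\frac{\overline{\Omega_b}\wedge\Omega_a}{|\zeta|^{2n}},\qquad C\ne0 .
\end{equation}
Up to a nonzero constant, this is a positive semidefinite Hermitian form with null space $\mathcal N$. If $j_a\in\ann R^f$, then taking $b=a$ gives $a\in\mathcal N$, and so $j_a\in\fc$. This proves injectivity.

Finally, suppose that $\fm h\subseteq\ann R^f$. The functional $b\mapsto\langle R_b,h\,dz\rangle$ is antilinear and vanishes on $\mathcal N$. By \eqref{eq:pair} there is an $a$ such that $\langle R_b,(h-j_a)\,dz\rangle=0$ for all $b$. The current $(h-j_a)R_b$ is killed by all $z_l$ and $\bar z_l$, so it is a multiple of the Dirac mass at $0$. That multiple is zero by the choice of $a$. Hence $h-j_a\in\ann R^f$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $\fc:\fm=\fc+\Jac(\fa)$. By Proposition~\ref{prop:socle}, the surjection $\cO/\fc\to\cO/\ann R^f$ is injective on the socle. It is therefore injective, which proves (i).

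Suppose instead that $\fc:\fm\ne\fc+\Jac(\fa)$. By the same proposition, no generating tuple has annihilator $\fc$. So each ideal $\ann R^{Af}$ contains an element outside $\fc$. By Corollary~\ref{cor:meagre}, each such ideal occurs only for a meagre set of matrices $A$. Baire's theorem now gives (ii).

The last statement follows from Examples~\ref{ex:counter} and~\ref{ex:powers} below.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}\label{ex:principal}
Let $\fa=(g)$ be principal, with factorization $g=\prod g_\nu^{a_\nu}$ into distinct irreducible germs. Write $f=gf'$, so that $f'(0)\ne0$. Let $\kappa_\nu-1$ be the generic rank of the map $[f']\colon\{g_\nu=0\}\to\PP^{m-1}$. We claim that
\[
\ann R^f=\Big(\prod_\nu g_\nu^{a_\nu\kappa_\nu}\Big).
\]
Indeed, $R^f_I=\epsilon_k\dbar[1/g^k]\wedge\overline{\Omega(f'_I)}/|f'|^{2k}$. At a generic point of $\{g_\nu=0\}$, some entry of length $k$ is nonzero if and only if $k\le\kappa_\nu$. Such an entry is killed there by $h$ if and only if $h$ vanishes to order at least $ka_\nu$ along $\{g_\nu=0\}$. It is enough to consider generic points, since a product of $\dbar[1/g^k]$ with a smooth form is zero if its support has codimension at least two~\cite{AW}.

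So the left inclusion in \eqref{eq:incl} is an equality if and only if $\kappa_\nu=\mu$ for all $\nu$. In $\C^2$, the tuples $(z_1,z_1z_2)$ and $(z_1,z_1^2z_2)$ have annihilators $(z_1^2)$ and $(z_1)$, respectively.
\end{ex}

\begin{ex}
Let $f$ consist of the signed maximal minors of a $2\times3$ matrix $z\in\C^6$. The ideal $\fa$ is prime, and it is a complete intersection outside the origin. We have $Y=\{z\zeta=0\}$, and $D_Y$ is irreducible with image $Z$. So the conclusion of Lemma~\ref{lma:generic} holds, and the first step of our proof gives no obstruction. However, the fiber over $0$ is all of $\PP^2$, whereas $q=2$. By Lemma~\ref{lma:fiber}, $\ann R\ne\fa$ for every metric.
\end{ex}

\begin{ex}\label{ex:counter}
Let $n\ge2$ and $t\in\C$. The tuple
\[
f=(z_1^2+tz_1z_2^2,\ z_2^3,\ z_3,\dots,z_n,\ z_1z_2^2)
\]
generates the ideal $\fa=(z_1^2,z_1z_2^2,z_2^3,z_3,\dots,z_n)$, which is independent of $t$. From $f_{n+1}^2=z_2(f_1-tf_{n+1})f_2$ we see that $\zeta_{n+1}=0$ on $D$. By Lemma~\ref{lma:rules}(a), the only nonzero entry of $R^f$ is the one with $I=\{1,\dots,n\}$.

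Let $R_k$ be the $\Lambda^kV$-valued part of Andersson's current, and let $\delta_f$ be contraction with $f$. Then $\delta_fR_n=\dbar R_{n-1}$ by~\cite{A}, and here $R_{n-1}=0$. Hence $f_1,\dots,f_n\in\ann R^f$. On the other hand $\Omega(\zeta_I)$ does not vanish on $D$, since $R^f_I\neq0$. So $\Jac(f_I)\notin\ann R^f$ by \eqref{eq:pair}, and Lemma~\ref{lma:hickel} gives
\[
\ann R^f=(z_1^2+tz_1z_2^2,\ z_2^3,\ z_3,\dots,z_n).
\]
The monomials $z_1^az_2^b$ with $a\le1$ and $b\le2$ form a basis of the quotient ring, so this ideal does not contain $z_1z_2^2$. Different values of $t$ therefore give different annihilators.
\end{ex}

\begin{ex}\label{ex:powers}
Let $\fa=\fm^d$. Then $Y$ is the blowup of the origin, and $dz$ vanishes to order $n-1$ along the exceptional divisor. Hence $\fc=\fm^{n(d-1)+1}$. The Jacobians of $n$-tuples of forms of degree $d$ span a nonzero $\GL_n(\C)$-invariant subspace of the forms of degree $n(d-1)$. This representation is irreducible, so they span all of it. Thus $\fc:\fm=\fc+\Jac(\fa)$, and $\ann R^f=\fm^{n(d-1)+1}$ for every tuple $f$ that generates $\fm^d$.
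\end{ex}

\end{document}
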